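\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\W}{\mathcal W}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Sharp convergence of the multi-fluid scheme]{The multi-fluid scheme for the Vlasov--Poisson system: sharp rate and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
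Badsi, Crouseilles and Han-Kwan proved that their multi-fluid scheme for the one-dimensional Vlasov--Poisson system converges at the rate $h^{2/3}$ in the Wasserstein-$1$ distance, $h$ being the velocity step. They left the higher-dimensional case open. We show that the same scheme, run with a smaller regularization length, has an error of order exactly $h$ in dimensions one and two. This holds in every Wasserstein-$p$ distance with $p<\infty$, for bounded data without regularity. In dimension $d\ge3$, as long as the exact solution has a bounded charge density, the error is $\mathcal O(h|\log h|^{1/2})$, and it is of order exactly $h$ for H\"older continuous data.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General context}
Solutions of the Vlasov--Poisson system develop fine structures in phase space. The classical error estimates for particle and semi-Lagrangian methods, such as those of \cite{CR,BM}, involve derivatives of the distribution function and deteriorate as these structures appear. Wasserstein distances offer a way to measure errors without such derivatives.

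Their use for Vlasov equations goes back to Dobrushin \cite{Do}, who treated Lipschitz kernels. For the Coulomb kernel in dimension one, Hauray \cite{Ha} proved a weak--strong estimate that is linear in the initial distance. In higher dimensions a bounded density generates a field that is only log-Lipschitz. Loeper's estimate \cite{Lo} then loses a power of the initial distance $\varepsilon$, and its refinements by Iacobelli \cite{Ia} and Iacobelli--Junn\'e \cite{IJ} give a bound of the form $\varepsilon\exp(C|\log\varepsilon|^{1/2})$. These estimates also require both densities to be bounded, which is not known beforehand for a numerical solution.

\subsection{The multi-fluid scheme and its rate of convergence}
Building on the multiphasic formulation of Vlasov equations \cite{BEH}, Badsi, Crouseilles and Han-Kwan \cite{BCH} proposed the following scheme. Velocities are rounded to a grid of step $h$. Each grid velocity starts a pressureless fluid, and the fluids interact through a Coulomb kernel regularized at a length $\delta$. When the time integral of a velocity gradient reaches a threshold, all velocities are rounded again. This operation is called \emph{remapping}.

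In dimension one, they bound the number of remappings by $C\delta^{-1/2}$ and deduce from Hauray's estimate an error $C(\delta+h\delta^{-1/2})$. The best choice of $\delta$ gives $h^{2/3}$ \cite[Theorem 5.1]{BCH}. We know of no other convergence result for this scheme.

We keep the rounding operator, the remapping criterion and, in dimension one, the kernel and the class of data of \cite{BCH}. Only the choice of $\delta$ changes. Theorem \ref{thm:main} gives the following orders as $h\to0$, on any time interval where the exact charge density is bounded.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
 & remappings & error\\ \hline
\cite{BCH}: $d=1$, bounded data & $\mathcal O(h^{-1/3})$ & $\mathcal O(h^{2/3})$\\ \hline
$d=1,2$, bounded data & $\mathcal O(1)$ & $\asymp h$\\
$d\geq3$, bounded data & $\mathcal O(|\log h|^{1/2})$ & $\mathcal O(h|\log h|^{1/2})$\\
$d\geq3$, H\"older data & $\mathcal O(1)$ & $\asymp h$
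\end{tabular}
\end{center}

The proof has four ingredients.
\begin{itemize}
\item (Density of the numerical solution) Every numerical trajectory stays within distance $\delta$ of a trajectory of a volume-preserving flow. Hence the numerical density, averaged at scale $\delta$, is bounded. Deriving such a bound from proximity to a bounded density is a device from mean-field limits \cite{HJ,La}.
\item (Number of remappings) This number is governed by the integral of the field gradient along characteristics. In dimension two, a cancellation keeps this integral bounded even when the gradient is not. A smoothing effect of integration along trajectories was exploited, for a prescribed force, in \cite{CJ}.
\item (Stability) We prove a stability estimate that is linear in every dimension, at the price of an arbitrarily small loss in the Wasserstein exponent. We have not found this estimate in the literature.
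\item (Regularization error) For $d\geq3$ the first point forces us to take $\delta\gg h$. This is harmless, because velocity averaging \cite{DL} makes the regularization error $\mathcal O(\delta^{1+\kappa})$ for some $\kappa>0$.
\end{itemize}
As in \cite{BCH}, the fluid equations are solved exactly between remappings. Their discretization in space and time is not studied here.

\subsection{Organization of the paper}
Section \ref{sec:VP} fixes the setting and bounds the regularization error. Section \ref{sec:fluid} estimates the time between two remappings, and Section \ref{sec:stab} contains the stability estimate. The scheme and the main result are stated in Section \ref{sec:scheme}, and the proof occupies Section \ref{sec:proof}. The appendix proves the averaging lemma in the form that we use.

\section{The Vlasov--Poisson system}\label{sec:VP}

Let $\T^d=\R^d/\Z^d$; any other period reduces to this one by rescaling $x$ and $v$. We consider
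\begin{equation}\tag{VP}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad E=K\star\rho,\qquad \rho=\int_{\R^d}f\dd v,
\end{equation}
where $K$ is the periodic Coulomb kernel, so that $K\star\rho=\nabla\Delta^{-1}(\rho-\int\rho)$. Functions on $\T^d$ are viewed as periodic functions on $\R^d$, and trajectories are lifted to $\R^d$. Matrices carry the operator norm.

If $d=1$, let $\chi=\mathbf 1_{[-1/2,1/2]}$. If $d\ge2$, let $\chi$ be a smooth even probability density supported in $\{|x|\le1/2\}$. For $0<\delta\le1/2$, let $\chi_\delta$ be the periodization of $\delta^{-d}\chi(\cdot/\delta)$, and set
\[
K_\delta=\chi_\delta\star K,\qquad \jb{x}=\delta+\dist(x,\Z^d).
\]
For $d=1$, $K_\delta$ is the kernel of \cite{BCH}. We write $\mathrm{(VP)}_\delta$ for the system with kernel $K_\delta$. Since $K_\delta$ is Lipschitz, this system is globally well posed for probability measures with a finite first moment, and its solutions are transported by their characteristic flow \cite{Do}.

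We use the following classical facts. If $\sigma\in L^\infty(\T^d)$, then $K\star\sigma$ is bounded and log-Lipschitz, with constants at most $C\|\sigma\|_{L^\infty}$. In particular
\begin{equation}\label{holder}
\|K\star\sigma\|_{C^{1/2}}\le C\|\sigma\|_{L^\infty}.
\end{equation}
For $1<r<\infty$ and $0<\alpha<1$, the Calder\'on--Zygmund and Schauder estimates read
\begin{equation}\label{CZ}
\|\nabla (K\star\sigma)\|_{L^r}\le \frac{C_d\,r^2}{r-1}\|\sigma\|_{L^r},\qquad
\|K\star\sigma\|_{C^{1,\alpha}}\le C_{d,\alpha}\|\sigma\|_{C^\alpha}.
\end{equation}
For $d\geq2$ one has $|\nabla^jK(x)|\le C\dist(x,\Z^d)^{1-d-j}$. Let the derivatives fall on $K$ when $\dist(x,\Z^d)\geq\delta$, and on $\chi_\delta$ otherwise. This gives
\begin{equation}\label{kernel}
|\nabla^jK_\delta(x)|\le C\jb{x}^{1-d-j},\qquad j=0,1,2,\quad d\geq2.
\end{equation}

\begin{definition}[Admissible data]
The set $\mathcal A$ consists of the probability densities $f_0$ on $\T^d\times\R^d$ such that $f_0(x,v)\le g(|v|)$ a.e., for some non-increasing $g:[0,\infty)\to[0,\infty)$ with $\int_{\R^d}(1+|v|)g(|v|)\dd v<\infty$.
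\end{definition}

For $d=1$ this is the class of \cite{BCH}. For $R\geq0$ we put $g_R(v)=g((|v|-R)_+)$. Then $(1+|v|)g_R$ is integrable, and monotonicity gives $g_R(v)\le C_R(1+|v|)^{-d-1}$. If a volume-preserving bijection changes velocities by at most $R'$, it sends a density bounded by $g_R$ to a density bounded by $g_{R+R'}$.

\begin{definition}[Bounded-density solution]
A bounded-density solution of \textup{(VP)} on $[0,T]$ is a narrowly continuous family of probability measures $f(t)$ such that $\rho\in L^\infty([0,T]\times\T^d)$ and $f(t)=Z(t)\#f(0)$. Here $Z=(X,V)$ is the flow of $\dot X=V$, $\dot V=E(t,X)$.
\end{definition}

The flow is well defined and preserves volume because $E$ is log-Lipschitz. If $f(0)\in\mathcal A$, it follows that
\begin{equation}\label{fbound}
f(t)\le g_{TE_*},\qquad E_*:=\|E\|_{L^\infty([0,T]\times\T^d)}.
\end{equation}
For $f_0\in\mathcal A$, such a solution classically exists for a short time in any dimension. It exists for all times if $d\le2$, since the bounds $\|E\|_{L^\infty}\le C\|\rho\|_{L^\infty}^{1-1/d}$ and $\|\rho(t)\|_{L^\infty}\le C(1+\int_0^t\|E\|_{L^\infty})^d$ then close by Gr\"onwall's lemma; see \cite{UO}. For $d=3$, global existence holds for instance for $C^1$ data with compact support \cite{BR}. In what follows, the solution is given.

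\begin{lemma}[Regularization error]\label{lem:reg}
Let $f$ be a bounded-density solution on $[0,T]$ with $f(0)\in\mathcal A$, and let $2\le q<\infty$. Then, with $C$ independent of $\delta$,
\[
\int_0^T\|E-\chi_\delta\star E\|_{L^q}\dd t\le C\delta^{1+\frac1{2q}}|\log\delta|.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:avg} in the appendix, $\rho\in L^2(0,T;H^{1/4})$, so $E\in L^2(0,T;H^{5/4})$. As $\chi$ is even, $|1-\widehat\chi(\delta k)|\le C\min(1,\delta^2|k|^2)\le C(\delta|k|)^{5/4}$. Hence $E-\chi_\delta\star E$ is $\mathcal O(\delta^{5/4})$ in $L^2([0,T]\times\T^d)$. It is $\mathcal O(\delta|\log\delta|)$ in $L^\infty$ by the log-Lipschitz bound. Interpolation gives the claim.
\end{proof}

\section{Multi-fluid solutions}\label{sec:fluid}

\subsection{Existence}
Fix $\eta\in(0,1)$ and a grid $v_\ell=v_0+h\ell$, $\ell\in\Z^d$. Let $F(t,x)$ be a bounded continuous field on $[s,\infty)\times\T^d$ which is $\Lambda$-Lipschitz in $x$. Denote by $\varphi_{t,s}$ the flow of $\dot X=V$, $\dot V=F(t,X)$, and by $\psi_t^\ell(y)$ the position component of $\varphi_{t,s}(y,v_\ell)$. As long as $\psi^\ell_t$ is a bi-Lipschitz bijection, the velocity $u^\ell(t)=\dot\psi_t^\ell\circ(\psi_t^\ell)^{-1}$ exists and solves
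\begin{equation}\label{burgers}
\partial_tu^\ell+u^\ell\cdot\nabla u^\ell=F,\qquad u^\ell(s)=v_\ell.
\end{equation}
Define
\begin{equation}\label{splus}
s^+=\sup\Big\{t\geq s:\ \text{all $u^\ell$ exist on $[s,t]$ and }\sup_\ell\int_s^t\|\nabla u^\ell\|_{L^\infty}\dd\tau\le\eta\Big\}.
\end{equation}

\begin{lemma}[Lifespan]\label{lem:life}
One has $s^+-s\geq\Lambda^{-1/2}\arccos(e^{-\eta})$. If $s^+<\infty$, all the $u^\ell$ exist slightly beyond $s^+$, and
\begin{equation}\label{saturate}
\sup_\ell\int_s^{s^+}\|\nabla u^\ell\|_{L^\infty}\dd\tau=\eta.
\end{equation}
\end{lemma}

\begin{proof}
For $y\neq y'$, let $\zeta(t)=\psi^\ell_t(y)-\psi^\ell_t(y')$. Then $|\ddot\zeta|\le\Lambda|\zeta|$ and $\dot\zeta(s)=0$. While $\zeta\neq0$, the quotient $m=|\dot\zeta|/|\zeta|$ satisfies
\[
\dot m\le\Lambda+m^2\quad\text{a.e.},\qquad \Big|\frac{\mathrm d}{\mathrm dt}\log|\zeta|\Big|\le m.
\]
So for $t-s<\pi/(2\sqrt\Lambda)$ we have $m\le\sqrt\Lambda\tan(\sqrt\Lambda(t-s))$, and $\psi_t^\ell$ is bi-Lipschitz. It is onto, being a continuous periodic perturbation of the identity. Since $\|\nabla u^\ell(t)\|_{L^\infty}=\sup_{y\ne y'}m(t)$, integration in time gives the lower bound.

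Suppose $s^+<\infty$. On $[s,s^+]$ we have $|\zeta|\geq e^{-\eta}|y-y'|$. On $[s,s^++1]$, Gr\"onwall's lemma gives $|\dot\zeta|\le C|y-y'|$, with $C$ independent of $\ell,y,y'$. Hence the maps $\psi^\ell_t$ remain bi-Lipschitz, and $m$ remains bounded, uniformly in $\ell$ until some time after $s^+$. The function $t\mapsto\sup_\ell\int_s^t\|\nabla u^\ell\|_{L^\infty}$ is continuous up to that time, and \eqref{saturate} follows from the maximality of $s^+$.
\end{proof}

Now let $F$ be the field of the solution of $\mathrm{(VP)}_\delta$ that equals $\sum_\ell\rho^\ell_s(x)\otimes\delta_{v=v_\ell}$ at time $s$, where $\rho_s^\ell\in L^1(\T^d)$. Up to time $s^+$, this solution is
\[
\sum_{\ell\in\Z^d}\rho^\ell(t,x)\otimes\delta_{v=u^\ell(t,x)},\qquad\rho^\ell(t)=\psi^\ell_t\#\rho^\ell_s\in L^1(\T^d).
\]
The pairs $(\rho^\ell,u^\ell)$ solve the pressureless Euler--Poisson system formed by \eqref{burgers} and
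\[
\partial_t\rho^\ell+\operatorname{div}(\rho^\ell u^\ell)=0,\qquad F=K_\delta\star\sum_\ell\rho^\ell.
\]
For $d=1$ these are the multi-fluid solutions used in \cite{BCH}.

\subsection{Growth of the velocity gradients and of the flow}
The next statement replaces the Lipschitz constant of the field by a signed integral of its gradient. The weighted norm in (a) is of the kind used in \cite{La,Ia}.

\begin{proposition}[Control by the integrated gradient]\label{prop:growth}
Let $\lambda\geq1$ and $0\le t-s\le1/\lambda$. Assume that $\nabla F$ is continuous on $[s,t]\times\T^d$ and that every solution of $\ddot Y=F(\tau,Y)$ satisfies
\begin{equation}\label{Hlambda}
\Big|\int_{t_1}^{t_2}\nabla F(\tau,Y(\tau))\dd\tau\Big|\le\lambda\qquad\text{for all }s\le t_1\le t_2\le t.
\end{equation}
Then:
\begin{enumerate}
\item[(a)] $\varphi_{t,s}$ and its inverse are $e^3$-Lipschitz for the norm $\lambda|x|+|v|$;
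\item[(b)] if $t=s^+$, then $t-s\geq(1-e^{-\eta})/\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\zeta$ solve the linearized equation $\ddot\zeta=\nabla F(\tau,Y)\zeta$. Put $A(\tau)=\int_s^\tau\nabla F(\tau',Y(\tau'))\dd\tau'$ and $w=\dot\zeta-A\zeta$. Then
\[
\dot\zeta=w+A\zeta,\qquad\dot w=-Aw-A^2\zeta,\qquad|A|\le\lambda.
\]
Thus $N=\lambda|\zeta|+|w|$ satisfies $\dot N\le2\lambda N$. Moreover $N(s)=\lambda|\zeta(s)|+|\dot\zeta(s)|$ and $\lambda|\zeta|+|\dot\zeta|\le2N$. The differential of $\varphi_{t,s}$ therefore has norm at most $2e^2\le e^3$. The inverse is treated by reversing time.

(b) The matrix $P(\tau)=\nabla u^\ell(\tau,\psi^\ell_\tau(y))=\nabla\dot\psi_\tau^\ell(y)(\nabla\psi_\tau^\ell(y))^{-1}$ satisfies
\[
\dot P=\nabla F(\tau,\psi_\tau^\ell(y))-P^2,\qquad P(s)=0.
\]
Hence $|P(\tau)|\le\lambda+\int_s^\tau|P|^2$, and by comparison $|P(\tau)|\le\lambda/(1-\lambda(\tau-s))$. With \eqref{saturate} this gives $\eta\le-\log(1-\lambda(t-s))$.
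\end{proof}

\section{Wasserstein-$p$ stability estimate}\label{sec:stab}

For probability measures $\mu,\nu$ on $\T^d\times\R^d$, let
\[
\W_p(\mu,\nu)=\inf_\pi\Big(\int\big(\dist(x-x',\Z^d)+|v-v'|\big)^p\dd\pi\Big)^{1/p},
\]
where $\pi$ runs over the couplings of $\mu$ and $\nu$. We do not require finite moments of order $p$. The same notation is used on $\T^d$. Recall that $\W_p$ is non-decreasing in $p$, and does not increase when both measures are convolved with $\chi_\delta$.

We need two known estimates on the field, and include their short proofs to keep track of the exponents. The first concerns the maximal slope
\[
\mathcal SF(x)=\sup_{y\neq x}\frac{|F(x)-F(y)|}{|x-y|}.
\]
It rests on the one-sided Lusin--Lipschitz inequality used by Caravenna and Crippa \cite{CC}, following a suggestion of Jabin; see also \cite{BCD}. The second is due to Loeper \cite{Lo} for $a=2$, and to Iacobelli and Junn\'e \cite{IJ} in general.

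\begin{lemma}[Field estimates]
For $\sigma\in L^\infty(\T^d)$ and $1\le r<\infty$,
\begin{equation}\label{slope}
\|\mathcal S(K\star\sigma)\|_{L^r}\le C_d\,r\|\sigma\|_{L^\infty}.
\end{equation}
If $\sigma_1,\sigma_2$ are probability densities bounded by $M$, and $2\le a\le q<\infty$, then
\begin{equation}\label{loeper}
\|K\star(\sigma_1-\sigma_2)\|_{L^a}\le C_{d,q}\,M\,\W_a(\sigma_1,\sigma_2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the Hardy--Littlewood maximal operator and $F=K\star\sigma$. Morrey's inequality on $B(x,2|x-y|)$ gives $\mathcal SF\le C(\mathcal M|\nabla F|^{d+1})^{1/(d+1)}$. The operator $\mathcal M$ is bounded on $L^b(\T^d)$ uniformly for $b\geq2$. So \eqref{slope} follows from \eqref{CZ} when $r\geq2(d+1)$, and then for smaller $r$ from H\"older's inequality.

For \eqref{loeper}, let $\phi$ be a smooth vector field, $\Phi=-\sum_iK_i\star\phi_i$, and $\pi$ an optimal coupling. We use the classical inequality
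\[
|\Phi(x)-\Phi(y)|\le C\dist(x-y,\Z^d)\big(\mathcal M|\nabla\Phi|(x)+\mathcal M|\nabla\Phi|(y)\big).
\]
Since $K$ is odd, with $a'$ the conjugate exponent of $a$,
\[
\int\phi\cdot K\star(\sigma_1-\sigma_2)=\int(\Phi(x)-\Phi(y))\dd\pi\le CM^{1/a'}\W_a(\sigma_1,\sigma_2)\big\|\mathcal M|\nabla\Phi|\big\|_{L^{a'}}.
\]
As $q'\le a'\le2$, the last norm is at most $C_{d,q}\|\phi\|_{L^{a'}}$. We conclude by duality, using $M\geq1$.
\end{proof}

We now compare exact characteristics with curves whose velocities are perturbed. Let $(\Omega,\mathbb P)$ be a probability space, with Lebesgue norms $\|\cdot\|_a$. Let $f$ be a bounded-density solution on $[0,T]$, and let $(X,V)(t,\omega)$ be characteristics of $E$ with law $f(t)$. Let $(\hat X,\hat V)(t,\omega)$ be a measurable family of curves such that
\begin{equation}\label{perturbed}
\hat X(t)=\hat X(0)+\int_0^t\hat V\dd s,\qquad
\hat V(t)=V(0)+J(t)+\int_0^t\hat E(s,\hat X(s))\dd s.
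\end{equation}
Here $\hat E=K_\delta\star\hat\rho$, and $\hat\rho(t)$ is the law of $\hat X(t)$ on $\T^d$. In this section we also allow $\delta=0$, meaning no mollification.

\begin{proposition}[Linear stability with loss of exponent]\label{prop:stab}
Let $2\le p<q<\infty$ and $T'\le T$. Assume that $\rho\le M$ and $\chi_\delta\star\hat\rho\le M$ on $[0,T']$. Set
\[
\varepsilon=\|\hat X(0)-X(0)\|_q+\sup_{t\le T'}\|J(t)\|_q+\int_0^T\|E-\chi_\delta\star E\|_{L^q}\dd t.
\]
There is $C=C(d,p,q,M,T)$ such that, on $[0,T']$,
\[
\|\hat X-X\|_p+\|\hat V-V\|_p+\|\hat E-\chi_\delta\star E\|_{L^p}\le C\varepsilon.
\]
\end{proposition}

The proof iterates in a scale of spaces, as in Ovsyannikov's approach to the Cauchy--Kovalevskaya theorem. The iteration converges for all times because the characteristics solve a second-order equation, a structure that Miot \cite{Mi} used to prove uniqueness.

\begin{proof}
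We may assume $\varepsilon<\infty$. Let $U=|\hat X-X|$. Both fields are bounded, so $\sup_{t\le T'}\|U(t)\|_q<\infty$. Applying \eqref{loeper} to $\chi_\delta\star\hat\rho$ and $\chi_\delta\star\rho$ gives
\begin{equation}\label{fielddiff}
\|\hat E-\chi_\delta\star E\|_{L^a}\le C\|U\|_a,\qquad p\le a\le q.
\end{equation}
We split the difference of the forces so that every function is evaluated at $X$, whose law is bounded by $M$:
\[
|\hat E(\hat X)-E(X)|\le\mathcal S\hat E(X)\,U+|\hat E-\chi_\delta\star E|(X)+|\chi_\delta\star E-E|(X).
\]
Let $p\le a<b\le q$, and define $r>1$ by $\frac1r=\frac1a-\frac1b$. H\"older's inequality, \eqref{slope} and \eqref{fielddiff} give
\begin{equation}\label{force}
\|\hat E(\hat X)-E(X)\|_a\le Cr\|U\|_b+M\|E-\chi_\delta\star E\|_{L^q},
\end{equation}
where $C$ does not depend on $a,b$. Integrating twice in time,
\begin{equation}\label{scale}
\|U(t)\|_a\le C\varepsilon+\frac{C}{\frac1a-\frac1b}\int_0^t(t-s)\|U(s)\|_b\dd s.
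\end{equation}

Let $a_0=(p+q)/2$, and define $a_0<a_1<\dots<q$ by
\[
\frac1{a_{j-1}}-\frac1{a_j}=\gamma j^{-3/2},\qquad\text{where}\quad\gamma\sum_{j\geq1}j^{-3/2}=\frac1{a_0}-\frac1q.
\]
Use \eqref{scale} successively with $(a,b)=(a_0,a_1),\dots,(a_{N-1},a_N)$. This yields
\[
\|U(t)\|_{a_0}\le C\varepsilon\sum_{j=0}^{N-1}c_j+c_N\sup_{s\le T'}\|U(s)\|_q,\qquad
c_j=\Big(\frac C\gamma\Big)^j(j!)^{3/2}\frac{T^{2j}}{(2j)!}.
\]
Since $(2j)!\geq(j!)^2$, the series $\sum c_j$ converges. Letting $N\to\infty$, we obtain $\|U(t)\|_{a_0}\le C\varepsilon$. The bound on the velocities follows by integrating \eqref{force} once, with $(a,b)=(p,a_0)$. The bound on the fields follows from \eqref{fielddiff}.
\end{proof}

\begin{corollary}
Let $f_1,f_2$ be bounded-density solutions on $[0,T]$, with densities at most $M$, and let $2\le p<q<\infty$. Then
\[
\sup_{t\le T}\W_p(f_1(t),f_2(t))\le C(d,p,q,M,T)\,\W_q(f_1(0),f_2(0)).
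\]
\end{corollary}

\begin{proof}
Let $\mathbb P$ be any coupling of the initial data, and lift the initial positions so that their distance is the distance on the torus. Apply Proposition \ref{prop:stab} with $\delta=0$ and $J=\hat V(0)-V(0)$, and minimize over $\mathbb P$.
\end{proof}

\section{The multi-fluid approximation}\label{sec:scheme}

\subsection{Projection on the velocity grid}
Let $\mathcal Q_\ell=v_\ell+[-h/2,h/2)^d$, and define $G(x,v)=(x,v_\ell)$ for $v\in\mathcal Q_\ell$. The map $G$ fixes positions and moves velocities by at most $\sqrt d\,h$. Put $\xi_h(x,v)=\min_\ell|v-v_\ell|$. This function is $1$-Lipschitz and vanishes on the range of $G$.

\begin{lemma}[Distance to the grid]\label{lem:grid}
If $h\le1$ and $\nu\le g_R$ is a probability density, then $\int\xi_h\dd\nu\geq ch$, where $c>0$ depends only on $d,g,R$. In particular, $\W_1(f_0,G\#f_0)\geq ch$ for $f_0\in\mathcal A$.
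\end{lemma}

\begin{proof}
For $0<\kappa<1/2$, the velocities with $\xi_h<\kappa h$ fill a fraction $C\kappa^d$ of each cell. Also $\sup_{\mathcal Q_\ell}g_R\le\inf_{\mathcal Q_\ell}g_{R+\sqrt d}$. Therefore $\nu(\xi_h<\kappa h)\le C\kappa^d\|g_{R+\sqrt d}\|_{L^1}$. Choose $\kappa$ so that this is at most $1/2$, and take $c=\kappa/2$.
\end{proof}

\subsection{Remapping}
The approximation $f^h$, which also depends on $\delta$ and $\eta$, is defined as in \cite{BCH}. Set $s_0=0$ and $f^h(0)=G\#f_0$. Given $f^h(s_k)$, solve $\mathrm{(VP)}_\delta$ from this datum, and let $s_{k+1}=s_k^+$ be the time \eqref{splus} associated with its field. This defines $f^h$ on $[s_k,s_{k+1})$. If $s_{k+1}<\infty$, restart from
\[
f^h(s_{k+1})=G\#f^h(s_{k+1}^-).
\]
Lemma \ref{lem:life} applies with $\Lambda=\|\nabla K_\delta\|_{L^\infty}$, so the times $s_k$ do not accumulate. Thus $f^h$ is defined, and has the multi-fluid form, for all $t\geq0$. We denote its charge density by $\rho^h$, and set
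\[
E^h=K_\delta\star\rho^h,\qquad n(t)=\operatorname{card}\{k\geq0:s_k\le t\}.
\]

Remapping does not change the charge density. Hence $\rho^h(t)\in L^1(\T^d)$ for every $t$, and $\rho^h$ is narrowly continuous in time. It follows that $E^h$ and $\nabla E^h$ are continuous in $(t,x)$. For $d\geq2$ this is because $K_\delta$ is smooth. For $d=1$ it is because $\partial_xE^h=\chi_\delta\star\rho^h-1$ and $\rho^h(t)$ has no atoms.

\subsection{Main result}
Set
\[
\mu_h=1\quad\text{if }d\le2,\qquad\mu_h=|\log h|^{1/2}\quad\text{if }d\geq3.
\]

\begin{theorem}[Convergence rate of the multi-fluid scheme]\label{thm:main}
Let $d\geq1$, $T>0$, $\eta\in(0,1)$ and $f_0\in\mathcal A$. Let $f$ be a bounded-density solution of \textup{(VP)} on $[0,T]$ with datum $f_0$. Fix $2\le p<\infty$ and $\frac{2p}{2p+1}<\theta<1$. There are positive constants $C_0,C,c,h_0$, independent of $h$ and $\delta$, such that the following holds whenever
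\begin{equation}\label{window}
0<h\le h_0,\qquad e^{C_0\mu_h}h\le\delta\le h^\theta.
\end{equation}
\begin{enumerate}
\item[(i)] The number of projections satisfies $n(T)\le C\mu_h$, and
\[
\sup_{t\in[0,T]}\W_p(f(t),f^h(t))\le Ch\mu_h.
\]
\item[(ii)] The electric field satisfies
\[
\int_0^T\|E-E^h\|_{L^p}\dd t\le Ch\mu_h,\qquad\sup_{t\in[0,T]}\|E-E^h\|_{L^p}\le C\delta.
\]
\item[(iii)] If $d\le2$, then for every $t\in[0,T]$,
\begin{equation}\label{twosided}
ch\le\W_1(f(t),f^h(t))\le\W_p(f(t),f^h(t))\le Ch.
\end{equation}
\item[(iv)] Let $d\geq3$ and $\delta=h^\theta$. Assume that $\rho\in L^1(0,T;C^\alpha(\T^d))$ for some $\alpha\in(0,1)$, which is the case if $f_0$ is uniformly H\"older continuous. Then \textup{(i)} and \textup{(ii)} hold with $\mu_h$ replaced by $1$, and \eqref{twosided} holds.
\end{enumerate}
\end{theorem}

The choice $\delta=h^\theta$ satisfies \eqref{window} for small $h$ in every dimension, and requires no knowledge of $C_0$. For $\W_1$ and $\W_2$ one may take, for example, $\delta=h^{5/6}$. If $d\le2$, the choice $\delta=e^{C_0}h$ also makes the field error $\mathcal O(h)$ uniformly in time.

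By Lemma \ref{lem:grid}, the bound in (i) cannot be better than $h$ in any dimension. We do not know whether the factor $|\log h|^{1/2}$ is needed for merely bounded data when $d\geq3$.

\section{Proof of the main result}\label{sec:proof}

We take $C_0\geq1$ with $e^{C_0}\geq\sqrt d$, and $h_0$ small enough that $\mu_h\geq1$ and $\delta\le1/2$. In particular $\sqrt d\,h\le\delta$ and $h\mu_h\le\delta$. The constants $C$ below do not depend on $h$, $\delta$, $C_0$, or on the time $t^*$ introduced in Step 1.

\medskip
\noindent\textbf{\emph{Step 1: Comparison with a volume-preserving flow.}}
Let $\varphi_{t,s}$ be the flow of the field $E^h$. For $z=(x,v)$, define $Z^h=(X^h,V^h)$ by $Z^h(0^-,z)=z$ and
\[
Z^h(s_k)=G(Z^h(s_k^-)),\qquad Z^h(t)=\varphi_{t,s_k}(Z^h(s_k))\quad\text{for }s_k\le t<s_{k+1}.
\]
Then $f^h(t)=Z^h(t)\#f_0$. On the probability space $(\T^d\times\R^d,f_0)$, these curves satisfy \eqref{perturbed} with $\hat E=E^h$, $X^h(0)=X(0)$ and
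\begin{equation}\label{kicks}
|J(t)|=\Big|\sum_{s_k\le t}\big(V^h(s_k)-V^h(s_k^-)\big)\Big|\le\sqrt d\,h\,n(t).
\end{equation}

Let $\tilde Z(t)=(\tilde X,\tilde V)(t)=\varphi_{t,0}$ be the trajectories in the same field without any rounding, and put
\[
D(t)=\sup_z\big(|X^h-\tilde X|+|V^h-\tilde V|\big)(t,z).
\]
Since $E^h$ is bounded by $\|K_\delta\|_{L^\infty}$, the function $D$ is finite and continuous on each $[s_k,s_{k+1})$. Its jumps, and $D(0)$, are at most $\sqrt d\,h\le\delta$. Moreover $E^h(0)=\chi_\delta\star E(0)$. We may thus define
\[
t^*=\sup\big\{t\in[0,T]:\ D\le\delta\text{ and }\|E^h\|_{L^\infty}\le E_*+1\text{ on }[0,t]\big\}.
\]
On the closed interval $[0,t^*]$ we have $D\le2\delta$ and $\|E^h\|_{L^\infty}\le E_*+1$. Until the end of Step 4, all times belong to this interval.

The map $\tilde Z(t)$ preserves volume, so
\begin{equation}\label{shadow}
\tilde Z(t)\#f_0\le g_R,\qquad R=T(E_*+1).
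\end{equation}
In particular, the law of $\tilde X(t)$ has a density bounded by $\|g_R\|_{L^1}$. If $X^h$ lies in a ball of radius $\delta$, then $\tilde X$ lies in the concentric ball of radius $3\delta$. Together with \eqref{holder}, this gives
\begin{equation}\label{coarse}
\|\chi_\delta\star\rho^h(t)\|_{L^\infty}\le C,\qquad\|E^h(t)\|_{C^{1/2}}\le C.
\end{equation}
The bound $D\le2\delta$ also implies, for all $x',v'$,
\begin{equation}\label{transfer}
\jb{x'-\tilde X}\le3\jb{x'-X^h},\qquad\delta+|v'-\tilde V|\le3(\delta+|v'-V^h|).
\end{equation}
Consequently, for every $\beta>0$,
\begin{equation}\label{riesz}
\sup_{x'}\int_{\T^d}\jb{x'-y}^{-\beta}(\rho^h+\rho)(t,y)\dd y\le C_\beta\int_{\T^d}\jb y^{-\beta}\dd y.
\end{equation}

\medskip
\noindent\textbf{\emph{Step 2: The field gradient along characteristics.}}
We claim that, for a large enough constant $C_1\geq1$ and $\lambda=C_1\mu_h$,
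\begin{equation}\label{claim}
\begin{gathered}
\text{$E^h$ satisfies \eqref{Hlambda} on every interval}\\
\text{$[s,t]\subset[s_k,s_{k+1}]\cap[0,t^*]$ of length at most $1/\lambda$.}
\end{gathered}
\end{equation}

If $d=1$, then $|\partial_xE^h|=|\chi_\delta\star\rho^h-1|\le C$ by \eqref{coarse}. If $d\geq3$, then \eqref{kernel} and \eqref{riesz} with $\beta=d$ give $|\nabla E^h|\le C|\log\delta|\le C|\log h|$. In both cases $|\nabla E^h|\le C\mu_h^2$, and \eqref{claim} holds as soon as $C_1^2\geq C$.

Let now $d=2$. We show that, along the relative motion of two particles, $\nabla K_\delta$ is a time derivative up to an integrable remainder. For $a,b\in\R^2$ put
\[
B(a,b)=a\otimes b+b\otimes a-(a\cdot b)I.
\]
Every symmetric $2\times2$ matrix $H$ and every $w\in\R^2$ satisfy
\begin{equation}\label{algebra}
|w|^2H=B(Hw,w)+(\tr H)\,w^\perp\otimes w^\perp,
\end{equation}
as one checks in an orthonormal basis whose first vector is parallel to $w$. We apply this to $H=\nabla K_\delta(y)$, which is symmetric and has trace $\chi_\delta(y)-1$. Define
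\begin{gather*}
\omega(y)=\delta^2+\sin^2(\pi y_1)+\sin^2(\pi y_2),\qquad Q(y,w)=|w|^2+\omega(y),\\
\Theta(y,w)=\frac{B(K_\delta(y),w)}{Q(y,w)},\qquad\Xi(y,w)=\jb y^{-3/2}(\delta+|w|)^{-1}.
\end{gather*}
The function $\omega$ is comparable to $\jb y^2$, and $|\nabla\omega|\le C\jb y$. Hence
\begin{equation}\label{Qlower}
Q\geq c(\jb y+|w|)^2\geq c\jb y(\delta+|w|).
\end{equation}
By \eqref{kernel}, $|K_\delta|\le C\jb y^{-1}$ and $\omega|H|\le C$. As $\jb y$ is bounded, the first inequality in \eqref{Qlower} gives $|\Theta|\le C\Xi$.

Let $\ddot Y=E^h(\tau,Y)$. For $\tau\in[s_k,s_{k+1})$, set
\[
y=Y(\tau)-X^h(\tau,z),\qquad w=\dot Y(\tau)-V^h(\tau,z).
\]
Then $\dot y=w$, and $|\dot w|\le C\jb y^{1/2}$ by \eqref{coarse}. We compute
\[
\frac{\mathrm d\Theta}{\mathrm d\tau}=\frac{B(Hw,w)}Q+\frac{B(K_\delta,\dot w)}Q-\frac{B(K_\delta,w)\;w\cdot(2\dot w+\nabla\omega)}{Q^2}.
\]
Write $H=(|w|^2H+\omega H)/Q$ and use \eqref{algebra}. The terms $B(Hw,w)/Q$ cancel, and
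\begin{equation}\label{remainder}
\begin{aligned}
\Big|H-\frac{\mathrm d\Theta}{\mathrm d\tau}\Big|
&\le|\tr H|+\frac{\omega|H|+C|K_\delta|(|\dot w|+|\nabla\omega|)}Q\\
&\le\chi_\delta(y)+1+\frac{C\jb y^{-1/2}}{Q}\le\chi_\delta(y)+1+C\Xi(y,w).
\end{aligned}
\end{equation}
We integrate in $z$ against $f_0$. The integral of $H$ is $\nabla E^h(\tau,Y(\tau))$. The integral of $\chi_\delta(y)$ is bounded by \eqref{coarse}. By \eqref{transfer} and \eqref{shadow},
\[
\int\Xi(y,w)f_0(z)\dd z\le C\int_{\T^2}\frac{\dd x}{\dist(x,\Z^2)^{3/2}}\int_{\R^2}\frac{g_R(v)}{|\dot Y(\tau)-v|}\dd v\le C,
\]
because $g_R\in L^1\cap L^\infty(\R^2)$. Now integrate \eqref{remainder} over $[t_1,t_2]$, and bound the two boundary terms by $|\Theta|\le C\Xi$. We obtain
\[
\Big|\int_{t_1}^{t_2}\nabla E^h(\tau,Y(\tau))\dd\tau\Big|\le C(1+T)
\]
for $s_k\le t_1\le t_2<s_{k+1}$, and by continuity for $t_2=s_{k+1}$ as well. This proves \eqref{claim} for $d=2$.

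\medskip
\noindent\textbf{\emph{Step 3: Number of remappings.}}
Suppose $s_{k+1}\le t^*$. Either $s_{k+1}-s_k>1/\lambda$, or Proposition \ref{prop:growth}(b) applies on $[s_k,s_{k+1}]$. In both cases $s_{k+1}-s_k\geq(1-e^{-\eta})/\lambda$. Hence
\begin{equation}\label{count}
n(t^*)\le1+\frac{\lambda T}{1-e^{-\eta}}\le C\mu_h.
\end{equation}
Any subinterval of $[0,t^*]$ splits into at most $n(t^*)+\lambda T$ intervals of the kind considered in \eqref{claim}. We apply Proposition \ref{prop:growth}(a) on each of them. Returning to the norm $|x|+|v|$ costs one factor $\lambda$, so
\begin{equation}\label{lipflow}
\operatorname{Lip}(\varphi_{t,s})\le\lambda e^{3(n(t^*)+\lambda T)}\le e^{C\mu_h},\qquad s,t\in[0,t^*].
\end{equation}
The telescoping identity
\[
Z^h(t)-\tilde Z(t)=\sum_{s_k\le t}\Big(\varphi_{t,s_k}(Z^h(s_k))-\varphi_{t,s_k}(Z^h(s_k^-))\Big)
\]
then gives $D(t)\le Ch\mu_he^{C\mu_h}$. We fix $C_0$ so large that this is at most $\frac12e^{C_0\mu_h}h$. By \eqref{window},
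\begin{equation}\label{improveD}
D\le\delta/2\quad\text{on }[0,t^*].
\end{equation}

\medskip
\noindent\textbf{\emph{Step 4: Error estimate.}}
Since $\theta>\frac{2p}{2p+1}$, there is $q>p$ with $1+\frac1{2q}>\frac1\theta$. Lemma \ref{lem:reg} gives
\begin{equation}\label{regsmall}
\int_0^T\|E-\chi_\delta\star E\|_{L^q}\dd t\le C\delta^{1/\theta}\le Ch.
\end{equation}
By \eqref{coarse}, Proposition \ref{prop:stab} applies with $T'=t^*$. By \eqref{kicks}, \eqref{count} and \eqref{regsmall}, we have $\varepsilon\le Ch\mu_h$. Thus, on $[0,t^*]$,
\begin{equation}\label{error}
\|X^h-X\|_p+\|V^h-V\|_p+\|E^h-\chi_\delta\star E\|_{L^p}\le Ch\mu_h.
\end{equation}

The function $E^h-\chi_\delta\star E$ is bounded in $C^{1/2}$. If its norm reaches a value $b$ at some point, it is at least $b/2$ on a ball of radius $cb^2$, so its $L^2$ norm is at least $cb^{d+1}$. Therefore, for $h_0$ small,
\[
\|E^h\|_{L^\infty}\le E_*+C(h\mu_h)^{1/(d+1)}\le E_*+\tfrac12\quad\text{on }[0,t^*].
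\]
Together with \eqref{improveD}, this shows that both inequalities defining $t^*$ are strict at $t^*$. Both quantities are right-continuous, so $t^*=T$.

The measure $(Z(t),Z^h(t))\#f_0$ is a coupling of $f(t)$ and $f^h(t)$. Hence \eqref{count} and \eqref{error} prove (i). The first bound in (ii) follows from \eqref{error} and \eqref{regsmall}. The second follows from \eqref{error}, from $h\mu_h\le\delta$, and from $\|E-\chi_\delta\star E\|_{L^p}\le\delta\|\nabla E\|_{L^p}\le C\delta$.

\medskip
\noindent\textbf{\emph{Step 5: Lower bound.}}
Let $d\le2$ and $t\in[s_k,s_{k+1})\cap[0,T]$. By \eqref{lipflow}, the function $\xi=\xi_h\circ\varphi_{s_k,t}$ is $C$-Lipschitz. On the one hand,
\[
\int\xi\dd f^h(t)=\int\xi_h\dd f^h(s_k)=0.
\]
On the other hand, $\varphi_{s_k,t}$ preserves volume and changes velocities by at most $R$. So $\varphi_{s_k,t}\#f(t)\le g_{2R}$ by \eqref{fbound}, and Lemma \ref{lem:grid} gives $\int\xi\dd f(t)\geq ch$. Thus $C\,\W_1(f(t),f^h(t))\geq ch$, which proves (iii).

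\medskip
\noindent\textbf{\emph{Step 6: H\"older densities.}}
Let $d\geq3$, $\delta=h^\theta$ and $\rho\in L^1(0,T;C^\alpha)$. By \eqref{CZ}, $E\in L^1(0,T;C^{1,\alpha})$. As $\chi$ is even,
\[
\int_0^T\|E-\chi_\delta\star E\|_{L^\infty}\dd t\le C\delta^{1+\alpha}.
\]
Choose $m\geq2$ with $d/m<\min(\alpha,\frac1\theta-1)$. Proposition \ref{prop:stab}, with the exponents $m<2m$, gives on $[0,T]$
\begin{equation}\label{highm}
\|X^h-X\|_m\le C(h\mu_h+\delta^{1+\alpha})\le C\delta^{1+d/m}.
\end{equation}
Next, for all $y,y'\in\R^d$,
\[
|\nabla K_\delta(y)-\nabla K_\delta(y')|\le C|y-y'|\big(\jb y^{-d-1}+\jb{y'}^{-d-1}\big).
\]
Indeed, assuming $\jb y\le\jb{y'}$, use \eqref{kernel} with $j=2$ if $|y-y'|\le\jb y/2$, and with $j=1$ otherwise. Take $y=x'-X^h$ and $y'=x'-X$, and integrate against $f_0$. H\"older's inequality, \eqref{riesz} with $\beta=(d+1)m'$, and \eqref{highm} yield
\[
\|\nabla K_\delta\star(\rho^h-\rho)\|_{L^\infty}\le C\delta^{-1-d/m}\|X^h-X\|_m\le C.
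\]
Since $\nabla E^h=\chi_\delta\star\nabla E+\nabla K_\delta\star(\rho^h-\rho)$, we obtain $\int_0^T\|\nabla E^h\|_{L^\infty}\dd t\le C$. So \eqref{claim} holds with $\lambda$ independent of $h$. The proofs of \eqref{count}, \eqref{lipflow} and \eqref{error} now give these bounds with $\mu_h$ replaced by $1$, and Step 5 applies unchanged.

Finally, suppose that $f_0$ is uniformly H\"older continuous. Since $E$ is log-Lipschitz, the maps $Z(t)^{-1}$ are H\"older continuous at distances at most $1$, uniformly in $t\le T$. Hence $f(t)=f_0\circ Z(t)^{-1}$ is bounded in $C^\beta$ for some $\beta\in(0,1)$. Splitting the velocity integral at $|v|=r\geq1$ and using \eqref{fbound}, we get
\[
|\rho(t,x)-\rho(t,x')|\le Cr^d|x-x'|^\beta+C/r.
\]
Optimizing in $r$ gives $\rho\in L^\infty(0,T;C^{\beta/(d+1)})$. This completes the proof of (iv), and of Theorem \ref{thm:main}. \qed

\section{Appendix}

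The following is the averaging lemma of DiPerna and Lions \cite{DL}, with a weight in place of a cut-off in velocity.

\begin{lemma}[Velocity averaging]\label{lem:avg}
If $f$ is a bounded-density solution on $[0,T]$ with $f(0)\in\mathcal A$, then $\rho\in L^2(0,T;H^{1/4}(\T^d))$.
\end{lemma}

\begin{proof}
For $k\in2\pi\Z^d\setminus\{0\}$, let $f_k(t,v)$ and $(Ef)_k(t,v)$ be the Fourier coefficients in $x$. Let $\widehat f(t,k,\cdot)$ and $\widehat{Ef}(t,k,\cdot)$ be their Fourier transforms in $v$. Set
\[
b_k=\int_0^T\!\!\int_{\R^d}(1+|v|)^d\big(|f_k|^2+|(Ef)_k|^2\big)\dd v\dd t.
\]
By \eqref{fbound}, $f\le C(1+|v|)^{-d-1}$, so Parseval's identity gives $\sum_kb_k<\infty$.

For a function $\phi(v)$, apply Plancherel's identity in the direction of $k$, and the Cauchy--Schwarz inequality on the orthogonal hyperplanes, on which $(1+|v|)^{-d}$ is integrable. This gives
\begin{equation}\label{trace}
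\int_\R|\widehat\phi(sk)|^2\dd s\le\frac C{|k|}\int_{\R^d}(1+|v|)^d|\phi|^2\dd v.
\end{equation}

Let $t\in[T/2,T]$ and $0\le\tau\le T/2$. Differentiate $\exp(-ik\cdot[X(t-s)+sV(t-s)])$ in $s$, and integrate over $s\in[0,\tau]$ and against $f(0)$. We find
\[
\widehat\rho(t,k)=\widehat f(t-\tau,k,\tau k)-i\int_0^\tau sk\cdot\widehat{Ef}(t-s,k,sk)\dd s.
\]
Average over $\tau\in[0,\tau_k]$, where $\tau_k=\frac T2|k|^{-1/2}$. By the Cauchy--Schwarz inequality,
\[
|\widehat\rho(t,k)|^2\le\frac2{\tau_k}\int_0^{\tau_k}|\widehat f(t-s,k,sk)|^2\dd s+2\tau_k^3|k|^2\int_0^{\tau_k}|\widehat{Ef}(t-s,k,sk)|^2\dd s.
\]
Integrate in $t$, change variables from $t$ to $t-s$, and use \eqref{trace}:
\[
\int_{T/2}^T|\widehat\rho(t,k)|^2\dd t\le\frac C{|k|}\big(\tau_k^{-1}+\tau_k^3|k|^2\big)b_k\le C|k|^{-1/2}b_k.
\]
The interval $[0,T/2]$ is treated in the same way, with $\tau\in[-\tau_k,0]$. Multiplying by $|k|^{1/2}$ and summing over $k$ concludes the proof.
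\end{proof}

\end{document}
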